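\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{corol}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\lref#1{Lemma~\ref{#1}}
\def\tref#1{Theorem~\ref{#1}}
\def\cyref#1{Corollary~\ref{#1}}
\def\K{\mathcal{K}}
\def\C{\mathcal{C}}
\def\Sym{\operatorname{Sym}}

\title{Pasch switches connect almost all Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Pasch switch is the smallest change that turns one Steiner triple
system into another. Computations have shown that these switches link
nearly all systems of orders $15$ and $19$. We settle the corresponding
question for large orders. All but a proportion
$\exp(-n^2/(\log n)^{O(1)})$ of the Steiner triple systems of order $n$
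can be reached from one another by polynomially many Pasch switches.
\end{abstract}

\noindent\emph{Mathematics subject classification}: 05B07.

\noindent\emph{Keywords}: Steiner triple system; Pasch configuration;
cycle switching; trade; parity.

\section{Introduction}

Switching is a standard way to explore a family of combinatorial
designs, whether the aim is to classify them or to generate one at
random. The first thing to ask about a switch is how much of the family
it reaches. For Steiner triple systems the smallest switch is the Pasch
switch, which replaces four blocks. It cannot reach every system, since
some systems admit no such switch. Nor is it clear that it should reach
most of them. For Latin squares the analogous switch preserves a
parity, and this breaks up the switching graph \cite{Wan04}.

The evidence for triple systems has been computational. Pasch switches
connect $79$ of the $80$ isomorphism classes of order $15$ (see
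\cite{GGM99}). For order $19$, Kaski, M\"akinen and \"Osterg\aa rd
\cite{KMO11} showed that the more general cycle switches connect all
$11\,084\,874\,829$ classes, and Erskine and Griggs \cite{EG24} found
that Pasch switches connect all but $2900$ of them. For general orders,
Cameron \cite{Cam02} adapted the Markov chain of Jacobson and Matthews
\cite{JM96} to triple systems and asked whether it is connected.
Connectivity is also the main issue for the cycle switching chain of
Heinlein and \"Osterg\aa rd \cite{HO22}. Both chains have the Pasch
switch among their moves. We know of no earlier result that places even
a positive proportion of the systems in one component of either chain.

We write $xyz$ for the triple $\{x,y,z\}$. A \emph{partial system} is a
finite set of triples, called \emph{blocks}, no two of which share a
pair of points. Its \emph{shadow} is the graph formed by the pairs in
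its blocks, and the \emph{degree} of a point is the number of blocks
containing it. A \emph{decomposition} of a graph is a partial system
with that graph as its shadow. A \emph{Steiner triple system} of order
$n$, or just a \emph{system}, is a decomposition of the complete graph
on $[n]=\{1,\dots,n\}$. One exists exactly when $n$ is
\emph{admissible}, that is, $n\equiv1$ or $3\pmod 6$. In a system,
$x\circ y$ denotes the third point of the block containing $x$ and $y$,
with $x\circ x=x$.

A \emph{trade} is a pair $(T,T')$ of partial systems with the same
shadow. We allow $T$ and $T'$ to have blocks in common. Applying the
trade to $S\supseteq T$ gives $(S\setminus T)\cup T'$. Suppose that the
edges of an even cycle form blocks alternately with points $a$ and $b$.
Exchanging $a$ and $b$ in those blocks is a trade, called
\emph{switching the cycle}. For a cycle of length $4$ this is a
\emph{Pasch switch}, which we will write in either of the forms
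\begin{align}
\{axy,\ azw,\ byz,\ bwx\}&\leftrightarrow\{bxy,\ bzw,\ ayz,\ awx\},
\label{e:P1}\\
\{a_1x_2x_3,\ x_1a_2x_3,\ x_1x_2a_3,\ a_1a_2a_3\}&\leftrightarrow
\{x_1x_2x_3,\ x_1a_2a_3,\ a_1x_2a_3,\ a_1a_2x_3\}.\label{e:P2}
\end{align}
If four different blocks of a partial system have one of these shapes,
then the six points are automatically different.

Logarithms are natural, and asymptotics are as $n\to\infty$. Our
purpose is to prove the following.

\begin{thrm}\label{t:main}
There is a constant $C$ with the following property. For each large
admissible $n$ there is a family, containing all but a proportion
$\exp(-n^2/(\log n)^C)$ of the Steiner triple systems on $[n]$, in
which any system can be turned into any other by at most $n^C$ Pasch
switches.
\end{thrm}

The exceptional proportion is best possible apart from the power of
$\log n$, since the systems that admit no Pasch switch form a
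proportion at least $\exp(-O(n^2))$ by \cite{KSSS24}. An isomorphism
class contains at most $n!$ systems, so the theorem holds for
isomorphism classes too. It also follows that almost all systems lie in
one component of the cycle switching graph, and in one component of
Cameron's chain.

The plan is to imitate an arbitrary trade by building some auxiliary
blocks, using them to perform the trade by Pasch switches, and then
dismantling them. Section~\ref{s:parity} shows that suitable auxiliary
blocks always exist, and Section~\ref{s:sparse} reduces the problem to
trades on few points. In Section~\ref{s:flex} we give a condition under
which auxiliary blocks can be built, and in Section~\ref{s:random} we
verify it for almost all systems.

\section{There is no parity obstruction}\label{s:parity}

Let $\equiv$ be the smallest equivalence relation on partial systems,
with points from a fixed infinite set, that satisfies the following
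rules.
\begin{itemize}
\item[(E1)] If a Pasch switch turns $T$ into $T'$, then $T\equiv T'$.
\item[(E2)] If $(T,T')$ is a trade and the partial system $G$ shares no
pair with $T$, then $T\equiv T'$ if and only if $T\cup G\equiv T'\cup G$.
\end{itemize}
We will show that the two sides of every trade are equivalent. It is
classical that a trade is an integer combination of Pasch switches
\cite{GJ73}, but that is much weaker. It is also true for Latin
squares, where parity is nevertheless an obstruction. We begin by
splitting a cycle with a switch, a device familiar from Latin squares
\cite{CGW08}.

\begin{lemma}\label{l:even}
Switching a cycle whose length is divisible by $4$ gives an equivalent
partial system.
\end{lemma}

\begin{proof}
By (E2) we may assume that the only blocks are
$ax_1x_2,\,bx_2x_3,\dots,bx_{4j}x_1$. We use induction on $j$, the case
$j=1$ being (E1). For $j\ge2$, add the blocks $cx_2x_5$ and $cx_1x_6$,
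where $c$ is a new point. Switch $a$ and $c$ on the cycle
$x_1x_2x_5x_6$. The points $a,b$ now have the two cycles $x_2x_3x_4x_5$
and $x_1x_6x_7\cdots x_{4j}$, and by induction we may switch both.
Finally, switch $b$ and $c$ on $x_1x_2x_5x_6$. The original cycle has
been switched and the added blocks have been restored, so (E2) applies.
\end{proof}

Next we describe three ways to make a new trade from a trade $(T,T')$.
They resemble the transformers used in iterative absorption
\cite{BKLO16}.

\emph{Inflation.} For each block $\tau=x_1x_2x_3$ of $T$, and
separately for each block of $T'$, take new points $a_1,a_2,a_3$. Write
the left side of \eqref{e:P2} as $\tau^+$ and the right side as
$\{\tau\}\cup\tau^-$. One side of the new trade is the union of the
$\tau^+$ for $\tau\in T$ and the $\tau^-$ for $\tau\in T'$. The other
is defined symmetrically. The two sides have no common block.

\emph{Subdivision.} Suppose that $T\cap T'=\emptyset$. Take a new point
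$x_e$ for each edge $e$ of the shadow. A block $abc$ gives three
\emph{outer} triples $ax_{ab}x_{ac}$, $bx_{ab}x_{bc}$, $cx_{ac}x_{bc}$
and one \emph{inner} triple $x_{ab}x_{ac}x_{bc}$. Let $T_1$ consist of
the outer triples from $T$ and the inner triples from $T'$, and define
$T_1'$ symmetrically. Then $(T_1,T_1')$ is a trade with no common
block.

\emph{Splitting.} Let $u$ be a point. Let $X$ be a set of its
neighbours in the shadow such that, in both $T$ and $T'$, the blocks
through $u$ match $X$ to itself. In the blocks that contain $u$ and
meet $X$, replace $u$ by a new point $u^*$. Call the result
$(T^*,T'^*)$.

\begin{lemma}\label{l:ops}
In each of these constructions, the sides of the new trade are
equivalent if and only if $T\equiv T'$.
\end{lemma}

\begin{proof}
For inflation, let $G$ be the union of all the $\tau^-$. Pasch switches
turn $T\cup G$ and $T'\cup G$ into the two sides of the new trade.

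For subdivision, a Pasch switch replaces a block and its outer triples
by its inner triple and three triples of the form $e\cup\{x_e\}$. Hence
both $T\cup T_1$ and $T'\cup T_1'$ can be switched to the partial
system that consists of all inner triples and all triples
$e\cup\{x_e\}$. So $T\cup T_1\equiv T'\cup T_1'$, and the claim follows
from (E2).

For splitting, take a new point $y_x$ for each $x\in X$, and a perfect
matching on these new points. Let $R$ consist of the blocks $u^*xy_x$
for $x\in X$ and the blocks $uyy'$ for $yy'$ in the matching. Let $R^*$
be $R$ with $u$ and $u^*$ exchanged. Switching $u$ and $u^*$ on all
their cycles within $X\cup\{y_x:x\in X\}$ turns $T\cup R$ into
$T^*\cup R^*$. Alternate edges of such a cycle cross between $X$ and
its copy, so its length is divisible by $4$. By \lref{l:even},
$T\cup R\equiv T^*\cup R^*$. Likewise $T'\cup R\equiv T'^*\cup R^*$,
and we apply (E2) again.
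\end{proof}

These operations turn our question into one about a group of signed
permutations. Two signs could conceivably be obstructions, and the
symmetries of triangles dispose of both.

\begin{thrm}\label{t:null}
If $(T,T')$ is a trade then $T\equiv T'$.
\end{thrm}

\begin{proof}
By adding common blocks we may assume that $m=|T|\ge4$. Inflate the
trade and then subdivide it twice. This replaces each block of $T$ and
each block of $T'$ by a copy of one triangulated disc $\Pi$, namely an
octahedron with one face removed and every other face cut into $16$
triangles. The boundary of $\Pi$ has no chords, and consists of three
paths of length $4$ joining three corners. No two corners have a common
neighbour, and each permutation of the corners extends to a symmetry of
$\Pi$. The triangles of $\Pi$ are properly $2$-coloured. Call them
\emph{positive} or \emph{negative}, with the boundary edges lying in
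positive triangles. One side of our new trade consists of the positive
triangles arising from $T$ and the negative triangles arising from
$T'$. The original points are now pairwise nonadjacent and have no
common neighbours, so we may identify them all with one point $\infty$.
This is the reverse of a sequence of splittings.

The resulting trade has the following abstract description. Let $E$ be
a set of $3m$ \emph{edges}, each with two \emph{ends} of its own. A
\emph{frame} is a way to assemble $E$ into $m$ triangles. That is, it
is a partition of $E$ into \emph{faces} of size three, with the six
ends in each face paired so that no edge has its two ends paired with
each other. For each edge $e$, with ends $e^0$ and $e^1$, form a
$4$-cycle on the points $\infty,e^0,e,e^1$. Given a frame $B$, glue a
copy of $\Pi$ with new interior points to the three $4$-cycles of each
face, so that paired ends lie on either side of a corner. Let $B^+$ and
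$B^-$ be the resulting sets of positive and negative triangles. Write
$B\sim W$ if
\[
B^+\cup W^-\equiv B^-\cup W^+,
\]
where the interior points for $B$ and $W$ are taken to be disjoint. Any
trade with $m$ blocks on each side gives two frames on the edges of its
shadow. By \lref{l:ops}, its sides are equivalent if and only if those
frames are related by $\sim$. It thus suffices to show that all frames
are related.

The relation $\sim$ is symmetric. It is reflexive, as we see from the
trade whose sides both consist of the same $m$ disjoint blocks. It is
transitive, since $B\sim W\sim Z$ implies that
\[
B^+\cup W^-\cup Z^-\equiv B^-\cup W^+\cup Z^-\equiv B^-\cup W^-\cup Z^+,
\]
and we can cancel $W^-$. A Pasch switch together with $m-4$ disjoint
common blocks gives frames $B\sim W$ that partition $E$ differently.
Fix these two frames.

The group $\Gamma=\mathbb{Z}_2\wr\Sym(E)$, which permutes and reverses
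edges, acts transitively on frames and preserves $\sim$. Let $H$ be the
stabiliser of the equivalence class of $B$. It contains the stabilisers
of $B$ and $W$, and we must show that $H=\Gamma$. For each face
$\{e,f,g\}$ of $B$ or $W$, the group $H$ contains the reflection $\rho$
of that face which exchanges $e$ with $f$ and reverses $g$. It also
contains an involution $\sigma$ that exchanges two faces of $B$ and
moves nothing else.

Let $\bar H$ be the image of $H$ in $\Sym(E)$. Join two edges if
$\bar H$ contains their transposition. The components form an
$\bar H$-invariant partition of $E$. Each face of $B$ or $W$ lies
within a component, so some component contains two faces of $B$. Since
$\bar H$ permutes the faces of $B$ arbitrarily, there is only one
component. Hence $\bar H=\Sym(E)$.

Now conjugate $\rho$ by an element of $H$ whose image fixes $e$ and $f$
and sends $g$ to another edge $g'$. Multiplying the result by $\rho$
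gives an element of $H\cap\mathbb{Z}_2^E$ that reverses $g$ and $g'$,
and no edge outside $\{e,f,g,g'\}$. So the $\Sym(E)$-invariant subspace
$H\cap\mathbb{Z}_2^E$ contains a nonconstant vector. Adding this vector
to its image under a suitable transposition gives a vector of weight
$2$. The subspace therefore contains all vectors of even weight, and
$H$ has index at most $2$.

If the index were $2$, then $H$ would be the kernel of a homomorphism
$\Gamma\to\{\pm1\}$ that is nontrivial on the reversal of one edge.
There are two such homomorphisms: the sign of the action on ends, and
its product with the sign of the action on edges. But $\rho$ acts on
ends as three transpositions, which excludes the first. Also $\sigma$
acts on ends as six transpositions and on edges as three, which
excludes the second.
\end{proof}

\section{Sparse trades suffice}\label{s:sparse}

\tref{t:null} gives no useful bound on the number of auxiliary blocks,
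so we will apply it only to trades of bounded size. This section
provides the two reductions that take us to that case.

A graph is \emph{divisible} if its degrees are even and its number of
edges is a multiple of $3$. We need the following special case of a
theorem of Keevash \cite[Thm~1.10]{Kee14}.

\begin{thrm}\label{t:keevash}
There are constants $h\ge4$ and $\alpha>0$ such that the following
holds for large $n$ and $n^{-\alpha}<\omega<1$. A divisible graph $G$
on $n$ vertices has a decomposition provided that
\begin{itemize}
\item[\rm(i)] its triangles can be given weights in
$[\omega/n,1/(\omega n)]$ with total weight $1$ on each edge, and
\item[\rm(ii)] for each graph $H$ with $h$ edges and no isolated
vertices, and each independent set $Z$ of $H$, every injection
$Z\to V(G)$ extends to at least $\omega n^{|V(H)\setminus Z|}$
embeddings of $H$ in $G$.
\end{itemize}
\end{thrm}

Call a graph on $n$ vertices \emph{$(p,\varepsilon)$-typical} if every
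set of $j$ vertices, for $1\le j\le h$, has $(1\pm\varepsilon)p^jn$
common neighbours. We want $\varepsilon$ to stay constant as $p\to0$.
This is achieved by regularity boosting \cite{GKLO23}, using the
weighting of $K_5$ from \cite{BKLMO17}.

\begin{lemma}\label{l:typ}
There is a constant $\kappa$ with $0<\kappa<1/(20h)$ such that, for
large $n$ and $n^{-2\kappa}\le p\le1$, every divisible
$(p,1/100)$-typical graph on $n$ vertices has a decomposition.
\end{lemma}

\begin{proof}
Put $\omega=(p/4)^h$, which exceeds $n^{-\alpha}$ if $\kappa$ is small.
Condition (ii) follows by embedding the at most $2h$ vertices outside
$Z$ one at a time, since a vertex with $j$ embedded neighbours has at
least $p^jn/2$ possible images.

For (i), start with weight $1/(p^2n)$ on each triangle. An edge $e$
then has total weight $1-c_e$, where $|c_e|\le1/100$. In a copy of
$K_5$ containing $e$, give weight $-1/6$ to the triangles with exactly
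one vertex in $e$, and weight $1/3$ to the others. This puts total
weight $1$ on $e$ and $0$ on every other edge. For each $e$, add $c_e$
times the average of these weightings over all copies of $K_5$
containing $e$. Every edge now has total weight $1$. An edge is in at
least $0.97p^9n^3/6$ copies of $K_5$ and a triangle is in at most
$1.03p^7n^2/2$. So no weight has changed by more than $0.11/(p^2n)$,
and (i) holds.
\end{proof}

Fix this $\kappa$, and put $\eta=1/(1000h)$. A graph on $n$ vertices
with minimum degree at least $(1-\eta)n$ is $(1,1/1000)$-typical.

\begin{lemma}\label{l:sparse}
For large $n$, any two decompositions of a graph on $n$ vertices with
minimum degree at least $(1-\eta)n$ are linked by a sequence of
$n^{O(1)}$ trades, each of maximum degree at most $n^{1-\kappa}$.
\end{lemma}

\begin{proof}
Fix $0<\theta<1/2$ such that $q=1-\theta^3$ satisfies $q^h\ge0.999$.
Let $I=O(\log n)$ be least with $q^I\le n^{-\kappa}$, and put
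$\varepsilon_i=1/1000+in^{-1/4}$. We show by downward induction on
$i\le I$ that any two decompositions $D,D'$ of a
$(q^i,\varepsilon_i)$-typical graph $G$ are linked by at most $2^{I-i}$
suitable trades. For $i=I$ we use the trade $(D,D')$ itself.

Let $i<I$. Independently make each edge of $G$ red with probability
$\theta$, blue with probability $\theta$, and otherwise uncoloured. Let
$A$ consist of the blocks of $D$ with three red edges, and $A'$ of the
blocks of $D'$ with three blue edges. Then $A$ and $A'$ share no pair.
Write $G-A$ for $G$ with the shadow of $A$ deleted.

Consider a set $Z$ of $j\le h$ vertices with $z$ common neighbours in
$G$. For all but $O(1)$ of these neighbours, the $j$ edges to $Z$ lie
in different blocks of $D$. So the expected number of common neighbours
of $Z$ in $G-A$ is $q^jz+O(1)$. The actual number depends on the
colours of $O(n)$ edges, each of which affects it by at most $3$. By
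the Azuma--Hoeffding inequality, we can choose the colouring so that
for every $Z$ this number is $q^jz+O(n^{0.6})$, and the same holds in
$G-A'$. As $z=\Omega(n^{0.9})$, both $G-A$ and $G-A'$ are
$(q^{i+1},\varepsilon_{i+1})$-typical.

In $G-A-A'$ the set $Z$ has between $(2q^j-1-o(1))z$ and $z$ common
neighbours. This graph is therefore $(q^i,1/100)$-typical, and it is
divisible. By \lref{l:typ}, $G$ has a decomposition
$D''\supseteq A\cup A'$. The inductive hypothesis for $G-A$ links $D$
to $D''$, and for $G-A'$ it links $D''$ to $D'$.
\end{proof}

With the help of auxiliary blocks, a sparse trade can in turn be broken
into trades on few points.

\begin{lemma}\label{l:shrink}
There is a constant $C_1$ with the following property. Let $(T,T')$ be
a trade of maximum degree at most $\Delta\ge1$ on a set $V$ of $v$
points, with $T\cap T'=\emptyset$. Suppose that
$s=C_1\sqrt{v\Delta}\le v$. Then there is a partial system $G$ on $V$,
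sharing no pair with $T$, such that $T\cup G$ has at most $s^2$ blocks
and maximum degree at most $s$, and can be turned into $T'\cup G$ by at
most $s^2$ trades, each on at most $s$ points.
\end{lemma}

\begin{proof}
At first we allow new points. Let $(T_1,T_1')$ be the subdivision of
$(T,T')$. Split each original point $u$ of $(T_1,T_1')$, with $X$ its
whole neighbourhood. This gives a trade $(T_1^*,T_1'^*)$ that uses only
new points. Let $R$ and $R^*$ be the unions, over all $u$, of the sets
so named in the proof of \lref{l:ops}. That proof gives a sequence
\[
T\cup T_1\cup R\ \to\ T'\cup T_1'\cup R\ \to\ T'\cup T_1'^*\cup R^*\ \to\
T'\cup T_1^*\cup R^*\ \to\ T'\cup T_1\cup R.
\]
The first arrow stands for $2|T|$ Pasch switches. The second and fourth
each stand for at most $v$ trades on $O(\Delta)$ points. The third is a
single trade on new points.

Let $J$ be the shadow of $T\cup T_1\cup R$. It has $O(v\Delta)$ edges.
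The vertices $u$ and $u^*$ have degree $O(\Delta)$, and all others have
degree at most $10$. Each $u^*$ is adjacent only to vertices of the
latter kind. Fix $V_0\subseteq V$ of size $\lfloor s\rfloor$. We will
map $J$ into the complete graph on $V$, injectively on edges, fixing
the original points and sending the new points into $V_0$. Such a map
takes trades to trades.

Put $s_0=\sqrt{v\Delta}\ge\Delta$. We place the new vertices greedily,
as in harmonious colouring \cite{ML91}, beginning with all the $u^*$.
The \emph{load} of a point is the sum of the degrees of the vertices
mapped to it so far. When placing $w$ we avoid the points with load
above $s_0$, so all loads remain $O(s_0)$. We avoid the images of
vertices within distance two of $w$. We also avoid the points already
joined, in the image, to the image of a neighbour of $w$. At most $10$
neighbours of $w$ have been placed, so each of these rules excludes
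$O(s_0)$ points. The implied constants do not depend on $C_1$, so the
process succeeds if $C_1$ is large. The last two rules make the map
injective on edges. The image $G$ of $T_1\cup R$ has all the required
properties when $C_1$ is large.
\end{proof}

\section{Flexible systems are connected}\label{s:flex}

A \emph{route} to a triple $t$ is a partial system $D$ that can be
turned into one containing $t$ by at most $|D|$ Pasch switches. Put
$\delta=1/1000$, and let $L\ge1$. Given a system $S$ and
$F\subseteq S$, call $t$ \emph{accessible avoiding $F$} if, for every
set $Y$ of at most $100L$ blocks of $S$ that share no pair with $t$,
there is a route to $t$ of size at most $L$ in $S\setminus(F\cup Y)$. A
system $S$ of order $n$ is \emph{$(M,L)$-flexible} if, for every
$F\subseteq S$ with $|F|\le M$, all but at most $\delta n^3$ triples
are accessible avoiding $F$.

If $S$ is $(M,L)$-flexible and $S'$ is a system with
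$|S\setminus S'|\le j$, then $S'$ is $(M-j,L)$-flexible. To see this,
replace $F$ by $(F\cap S)\cup(S\setminus S')$. We will use this
observation without further comment.

Although the definition concerns only most triples, it lets us build
any sparse configuration.

\begin{lemma}\label{l:insert}
Let $S$ be an $(M,L)$-flexible system of large order $n$, and let
$Q\subseteq S$. Suppose that $Q\cup G$ is a partial system on $[n]$ of
maximum degree at most $\delta n$, and that $|Q|+32L|G|\le M$. Then
there is a sequence of at most $31L|G|$ Pasch switches, none involving
a block of $Q$, from $S$ to a system $S'\supseteq Q\cup G$ with
$|S\setminus S'|\le31L|G|$.
\end{lemma}

\begin{proof}
We insert the triples of $G$ one at a time, adding each to $Q$
afterwards. It is thus enough to treat one triple $t\notin S$. For each
of the three pairs $xy$ in $t$, let $c=x\circ y$, choose independent
uniformly random \emph{parameters} $a,p,d,d'\in[n]$, and put
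$q=c\circ p$. Consider the six blocks
\[
cxy,\quad cpq,\quad \{x,p,x\circ p\},\quad \{x,a,x\circ a\},\quad
\{y,q,y\circ q\},\quad \{y,a,y\circ a\},
\]
and the four \emph{auxiliary} triples
\[
dpa,\quad \{d,x\circ p,x\circ a\},\quad d'qa,\quad
\{d',y\circ q,y\circ a\}.
\]
If all ten were present, then two switches of the form \eqref{e:P1}
would create $xpa$ and $yqa$. A third, using $cxy$ and $cpq$, would
create $xya$. Let $a_1,a_2,a_3$ be the three values of $a$, and take
$a_1a_2a_3$ as one more auxiliary triple. Then \eqref{e:P2} would
create $t$. In all we have named $18$ blocks and $13$ auxiliary
triples.

We claim that with probability $1-o(1)$ the $18$ blocks are different,
and the $39$ pairs in auxiliary triples lie in $39$ further blocks of
$S$. The points of $t$ and the three points $c$ are six different fixed
points. Every other named point is a bijective function of one
parameter. With probability $1-o(1)$, such a point differs from the
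fixed points and from those that depend on other parameters. The $18$
blocks are then different. Moreover, no two auxiliary triples share a
pair, since $a,x\circ a,y\circ a$ are different,
$p\notin\{q,x\circ p\}$ and $q\ne y\circ q$. Now let $uv$ be a pair in
an auxiliary triple, and let $w$ be a named point. Since $u$ and $v$
depend on different parameters, one of them is independent of the other
two points. So $u\circ v=w$ with probability $1/n$. Hence, with
probability $1-o(1)$, the block on each such pair contains no third
named point. The claim follows.

The three points of an auxiliary triple are independent and uniform, so
it fails to be accessible avoiding $Q$ with probability at most
$6\delta+o(1)$. The three blocks $cxy$ are not in $Q$. Each of the
other $15$ named blocks is a random block through a fixed point, so is
in $Q$ with probability at most $2\delta+o(1)$. As $108\delta<1$, we
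can fix parameters for which none of these failures occurs.

Choose routes to the auxiliary triples in turn. Each time, let $Y$
consist of the $18$ named blocks, the $36$ blocks on pairs of the other
auxiliary triples, and the routes already chosen. This $Y$ is
permissible, so we obtain $13$ disjoint routes that avoid $Q$ and the
named blocks. Perform their switches, followed by the ten switches
described above. This takes at most $13L+10$ switches and removes at
most $13L+18$ blocks of $S$.
\end{proof}

To \emph{carry out} a trade $(T,T')$ in a system $S\supseteq T$ is to
pass from $S$ to $(S\setminus T)\cup T'$ by Pasch switches.

\begin{corol}\label{cy:undo}
In \lref{l:insert}, suppose that $Q=T$, where $(T,T')$ is a trade that
can be carried out in $S'$ with $j$ switches. Then it can be carried
out in $S$ with at most $j+62L|G|$ switches.
\end{corol}

\begin{proof}
The switches from $S$ to $S'$ involve no pair in the shadow of $T$. So
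they can be reversed after $T$ has been replaced by $T'$.
\end{proof}

\begin{lemma}\label{l:small}
There is a constant $A$ such that any trade on at most $m$ points,
where $m\ge2$, can be carried out with at most $Lm^A$ switches in any
$(ALm^2,L)$-flexible system of order at least $Am$ that contains its
first side.
\end{lemma}

\begin{proof}
Call a trade \emph{cheap} if there is a constant $c$ such that, for all
$L$, each copy of it in a $(cL,L)$-flexible system of order at least
$c$ can be carried out with at most $cL$ switches. Pasch switches are
cheap, as are reverses and composites of cheap trades. If $(T,T')$ is
cheap then so is $(T\cup G,T'\cup G)$, and the converse holds by
\cyref{cy:undo}. Thus cheapness is an equivalence relation satisfying
(E1) and (E2). By \tref{t:null}, every trade is cheap. So for any fixed
$m_0$, the lemma holds for $m\le m_0$ once $A$ is large.

We now use induction on $m>m_0$. Here $m_0$ is a large constant, and
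neither it nor the implied constants below depend on $A$. Let $(T,T')$
be the trade. Choose a set $V$ that contains its points and has
admissible size $v$, where $m/\eta\le v\le m/\eta+6$. By \lref{l:typ}
there is $G$ such that $T\cup G$ and $T'\cup G$ decompose the complete
graph on $V$. By \cyref{cy:undo} we may insert $G$. By \lref{l:sparse}
it then suffices to carry out $m^{O(1)}$ trades within $V$, each of
maximum degree at most $v^{1-\kappa}$, from which we discard any common
blocks. For each of these, \lref{l:shrink} and \cyref{cy:undo} reduce
the task to $O(m^2)$ trades on at most
$m'=\lfloor m^{1-\kappa/3}\rfloor\le m/2$ points.

After each insertion, and before each of these smaller trades, the
current system differs from the original in $O(Lm^2)$ blocks. It is
therefore $(ALm^2/2,L)$-flexible if $A$ is large. All degrees in the
insertions are at most $v\le\delta Am$. Hence the insertions are
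legitimate and the inductive hypothesis applies. The number of switches
is at most $m^{O(1)}L(m')^A$, which is at most $Lm^A$ for large $A$.
\end{proof}

We have no control over the intermediate systems in \lref{l:sparse}. To
keep them flexible, we make them all contain one sparse partial system
$\K$. Like Keevash's template \cite{Kee18}, it exploits the many Pasch
configurations among the zero-sum triples of a binary vector space.

Fix an integer $r>10/\eta$, and let $\nu$ be the power of $2$ with
$n^{1-\kappa/3}\le\nu<2n^{1-\kappa/3}$. Let $U$ be a binary vector
space with a subspace $U_0$ of size $\nu$, such that $U/U_0$ is a
direct sum of $2$-dimensional spaces indexed by the $6$-subsets
$\sigma$ of $[r]$. The nonzero vectors in the summand for $\sigma$ are
three cosets $U_\sigma^1,U_\sigma^2,U_\sigma^3$ of $U_0$. Place
$\lfloor n/|U|\rfloor$ disjoint copies of $U$ in $[n]$. Identify one,
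the \emph{core}, with $U$ itself, and let $U$ act on each copy by
translation. Divide the other copies as evenly as possible into $r$
\emph{classes}. All but $o(n)$ points then belong to a class. The
blocks of $\K$ are the triples $\{u,v,v+u\}$ for which, for some
$\sigma$, either
\begin{itemize}
\item $u\in U_\sigma^1$ and $v\in U_\sigma^2$, or
\item $u\in U_\sigma^1\cup U_\sigma^2\cup U_\sigma^3$ and the class of
$v$ belongs to $\sigma$.
\end{itemize}
Any two points of a block determine the third, so $\K$ is a partial
system. It has $O(n\nu)$ blocks and maximum degree at most
$(3/r+o(1))n\le\eta n/3$.

\begin{lemma}\label{l:K}
For large $n$, every system containing $\K$ is
$(\nu^2/1000,43)$-flexible.
\end{lemma}

\begin{proof}
Let $F$ be a set of at most $\nu^2/1000$ blocks. At most $3\nu$ points
have degree above $\nu/1000$ in $F$. Hence all but $o(n^3)$ triples $t$
have the following properties. The blocks on the three pairs of $t$ are
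different and are not in $F$. Each of their six points belongs to a
class, and has degree at most $\nu/1000$ in $F$. We show that every
such $t$ is accessible avoiding $F$. Choose $\sigma$ containing the
classes of the six points.

Suppose that $u,u'$ lie in two different cosets $U_\sigma^i$, and that
$v$ either lies in the third or has its class in $\sigma$. Then $\K$
contains
\begin{equation}\label{e:fano}
\{u,v,v+u\},\quad\{u',v,v+u'\},\quad\{u+u',v+u,v+u'\},\quad\{u+u',u,u'\},
\end{equation}
and if these blocks are different then a Pasch switch creates $vuu'$.
For the $i$th pair $xy$ of $t$, put $c=x\circ y$ and choose
$a_i\in U_\sigma^i$, $p\in U_\sigma^{i+1}$ and $q\in U_\sigma^{i+2}$
independently and uniformly, with superscripts modulo $3$. Use
\eqref{e:fano} to create $cpq$, $xpa_i$ and $yqa_i$, and then switch
these with $cxy$ to create $xya_i$. Use \eqref{e:fano} once more to
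create $a_1a_2a_3$, and finish with \eqref{e:P2}.

This is a route to $t$ of size $43$, provided that the $40$ blocks from
\eqref{e:fano} are different. Their core points are the nine random
points and certain sums of two of them. With probability $1-o(1)$,
different expressions of this kind have different values. The only
coincidences that remain possible have the form
$\{u,v,v+u\}=\{u,v',v'+u\}$ with $v\ne v'$ fixed, and each has
probability at most $1/\nu$.

Of the $40$ blocks, $18$ are each uniform over $\nu$ blocks through one
of our six points, and the other $22$ are each uniform over $\nu^2$
blocks. So each is in $F$ with probability at most $1/1000$, and is in
a given set $Y$ of bounded size with probability $o(1)$. Some choice
therefore gives a route that avoids $F\cup Y$.
\end{proof}

\begin{thrm}\label{t:K}
For large $n$, any two systems containing $\K$ are linked by $n^{O(1)}$
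Pasch switches.
\end{thrm}

\begin{proof}
Apply \lref{l:sparse} to the complement of the shadow of $\K$. It then
suffices to carry out a trade of maximum degree at most $n^{1-\kappa}$,
with no common blocks, in a system that contains $\K$. By \lref{l:K},
that system is $(\nu^2/1000,43)$-flexible. Apply \lref{l:shrink} with
$s=C_1n^{1-\kappa/2}$, and note that $s=o(n)$ and $s^2=o(\nu^2)$. We
can therefore insert the auxiliary blocks, carry out each of the
smaller trades by \lref{l:small}, and finish with \cyref{cy:undo}.
\end{proof}

\section{Random systems are flexible}\label{s:random}

From now on $S$ is a uniformly random system of admissible order $n$,
and $N=n(n-1)/6$ is its number of blocks. Keevash \cite{Kee18} showed
that there are $((1+o(1))n/e^2)^N$ systems. His argument has a
polynomially small error, as worked out by Kwan in the proof of
\cite[Lem.~2.5]{Kwa20}. Thus there is a constant $0<a\le1/2$ such that
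the number of systems is at least
\begin{equation}\label{e:count}
\exp\big(N(\log n-2)-O(n^{2-a})\big).
\end{equation}
Following \cite{Kwa20}, we bound probabilities by comparing
\eqref{e:count} with an entropy estimate like that of Linial and Luria
\cite{LL13}.

\begin{lemma}\label{l:entropy}
\begin{itemize}
\item[\rm(i)] If $P$ is a partial system on $[n]$ of maximum degree at
most $2n/\log^2n$, then
\[
\Pr(P\subseteq S)\le n^{-|P|}\exp\big(O(|P|/\log^2n+n^{2-a})\big).
\]
\item[\rm(ii)] Let $1\le b=O(\log n)$. Let $\C$ be a fixed set of pairs
$(t,D)$, where $t$ is a triple and $D$ is a set of at most $b$ triples
that share no pair with $t$. Let $\C(S)$ be the set of $t$ such that
$(t,D)\in\C$ for some $D\subseteq S$. Then for $\theta>0$,
\[
\Pr\big(|\C(S)|\ge\theta n^3\text{ and }\C(S)\cap S=\emptyset\big)
\le\exp\big(-\theta N/(5b)+O(n^{2-a})\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
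Let $\mathcal{E}$ be the set of systems in the event concerned, which
we may assume is nonempty. Take $P=\emptyset$ in (ii), and put
$N'=N-|P|$. Choose $S\in\mathcal{E}$ uniformly and list the blocks of
$S\setminus P$ in a uniformly random order. The list has entropy
$\log(|\mathcal{E}|\,N'!)$. When $i$ blocks remain unlisted, let $X_i$
be the number of possibilities for the next block, given the list so
far. By the chain rule and Jensen's inequality,
\[
\log|\mathcal{E}|\le\sum_{i=1}^{N'}\log(\mathbb{E}X_i/i).
\]
Suppose that the complement of the shadow of $P$ has at most $\xi N'$
triangles, where $\xi=\Theta(n)$. A triangle that is not in $S$ counts
towards $X_i$ only if the three blocks on its pairs are unlisted. This
has probability $\pi_i=\binom i3/\binom{N'}3\le(i/N')^3$. So
$\mathbb{E}X_i\le i+\xi N'\pi_i$, and
\begin{equation}\label{e:entropy}
\log|\mathcal{E}|\le\sum_{i=1}^{N'}\log\big(1+\xi(i/N')^2\big)
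=N'(\log\xi-2)+O(n^{3/2}).
\end{equation}

In (i), inclusion--exclusion bounds the number of triangles by
$n(N-3|P|)+O(n|P|/\log^2n)$. So we may take $\xi$ with
$N'\log\xi\le N'\log n-2|P|+O(|P|/\log^2n)$. Then \eqref{e:entropy} is
at most $N(\log n-2)-|P|\log n+O(|P|/\log^2n+n^{3/2})$, and we compare
this with \eqref{e:count}.

In (ii), take $\xi=n$ and suppose that $N/(4b)\le i\le N/(2b)$. Fix $S$
and $t\in\C(S)$, with $(t,D)\in\C$ and $D\subseteq S$. Given that the
three blocks on the pairs of $t$ are unlisted, all of $D$ is listed
with probability at least $1-bi/N\ge1/2$. In that case $t$ cannot be
the next block. Hence
$\mathbb{E}X_i\le i+(nN-\theta n^3/2)\pi_i\le i+(1-3\theta)nN\pi_i$.
This lowers each of at least $N/(5b)$ terms of \eqref{e:entropy} by at
least $\theta$.
\end{proof}

Part (i) gives upper bounds on numbers of configurations, by the
deletion method of R\"odl and Ruci\'nski \cite{RR95}. We write $v(J)$
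for the number of points of a partial system $J$.

\begin{lemma}\label{l:delete}
Let $m$ be an integer with $n^{2-a}=o(m)$. Let $\mathcal{J}$ be a
finite list of nonempty partial systems, each with $O(\log n)$ blocks,
and put $\mu=\sum_{J\in\mathcal{J}}n^{v(J)-|J|}$. With probability at
least $1-e^{-m}$ there is a set $F_0$ of $O(m\log^3n)$ blocks such that
the members of $\mathcal{J}$ have at most $3\mu$ embeddings in
$S\setminus F_0$ in total.
\end{lemma}

\begin{proof}
Count the sequences of $m$ embeddings in $S$ that have no blocks in
common and whose union has maximum degree at most $2n/\log^2n$. By
\lref{l:entropy}(i), the expected number is at most $\mu^me^{o(m)}$.
Now suppose that $S$ has no suitable $F_0$, and build a sequence
greedily. At each stage, delete the blocks used so far, and all blocks
through points that lie in at least $n/\log^2n$ used blocks. This
deletes $O(m\log^3n)$ blocks, so more than $3\mu$ choices remain. Thus
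$S$ has more than $(3\mu)^m$ sequences, and Markov's inequality
completes the proof.
\end{proof}

We will find routes by working backwards from their targets. Given an
ordered triple of different points, a \emph{step} in coordinate $i$ is
the following operation. Let $z$ be the $i$th entry and let $u,v$ be
the other entries, in order. Compute in turn
\[
p=u\circ z,\qquad q=v\circ z,\qquad z'=p\circ q,
\]
and replace $z$ by $z'$. The step \emph{uses} the blocks $uzp$, $vzq$
and $pqz'$, which \emph{create} $p$, $q$ and $z'$, respectively. The
other two points in the block that creates a point are its
\emph{parents}.

An \emph{attempt} of length $j\ge1$ consists of a starting triple
$(x,y,d)$ and a sequence of $j$ coordinates beginning with $1$. There
are $W_j=3^{j-1}$ such sequences. We take the corresponding steps,
stopping at once if we create a starting point or a point created
earlier. If that never happens, the attempt is a \emph{walk}. Its
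\emph{root} is $(x,y)$, and its \emph{root block} is the block on $xy$,
which is the first block that it uses. By induction, as long as no
point has been repeated, none of the pairs $uz,vz,pq$ lies in a block
used earlier. Likewise, no pair of the final triple of a walk lies in a
block used by that walk.

A walk is \emph{closed} if its final triple is a block. That block and
the $3j$ blocks used then form a route to $xyd$. Indeed, we can undo
the steps in reverse order, since a Pasch switch on
$\{zup,\,zvq,\,z'pq,\,z'uv\}$ creates $zuv$.

Let $k=O(\log n)$ be least such that $W=W_k\ge n$. Let
$\lambda=(\log n)^{C_0}$ for a large constant $C_0$, and put
\[
M=n^2/\lambda^5,\qquad \beta=\lceil n/\lambda\rceil,\qquad L=9k+4.
\]
We write $f\lesssim g$ if $f\le g(\log n)^{O(1)}$, with an exponent
that does not depend on $C_0$.

\begin{lemma}\label{l:walks}
With probability $1-O(k)\exp(-n^2/\lambda^6)$ there is a set $F_0$ of
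at most $M$ blocks such that, for $1\le j\le k$, the following bounds
hold for attempts and walks that use no block of $F_0$.
\begin{itemize}
\item[\rm(a)] The number of attempts of length $j$ that stop during
step $j$ is $\lesssim n^2W_j$.
\item[\rm(b)] The number of pairs of walks of length $j$ with the same
final triple is $\lesssim n^3W_j^2$.
\item[\rm(c)] The number of pairs of walks of length $k$ with the same
root and the same final triple is $\lesssim n^2W^2$.
\item[\rm(d)] The number of pairs of walks of length $k$ with the same
root, which both use some block other than the root block, is
$\lesssim n^3W^2$.
\end{itemize}
Here final triples are ordered, and the walks in a pair may be equal.
\end{lemma}

\begin{proof}
We apply \lref{l:delete} with $m=\lceil n^2/\lambda^6\rceil$ to each of
these $O(k)$ counts, listing the possible configurations up to the
names of their points. The deleted sets have total size at most $M$, so
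it remains to estimate $\mu$. In (a) there are $O(jW_j)$
configurations, each with two more points than blocks.

For a pair of walks, fix both sequences of coordinates and build the
second walk after the first, one point at a time. If a point is created
by a block of the first walk, then it is determined by its parents. Any
other point is either new or equals a point of the first walk, and in
the latter case we call it a \emph{coincidence}. There are at most
$(3j+3)^{2i}$ configurations with $i$ coincidences, and each has $6-i$
more points than blocks. The configurations with $i\ge i_0$ thus
contribute $\lesssim n^{6-i_0}W_j^2$ to $\mu$.

Call a common point of the two walks a \emph{source} if it is a
starting point of the first walk, or if the block that creates it in
the first walk is not used by the second. Each walk has three more
points than blocks. Hence $i$ is the number of common points minus the
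number of common blocks, which is the number of sources. In what
follows, parents refer to the first walk. A common point that is not a
source has both of its parents common.

For each coordinate, list its successive entries in the first walk,
inserting $p$ between $z$ and $z'$. This gives three disjoint
\emph{lineages}, in which each point is a parent of the next. If the
final triples agree, then tracing each lineage backwards leads to a
source. So $i\ge3$, which proves (b).

For (c), the pairs of equal walks number at most $n^3W\le n^2W^2$. It
is thus enough to show that $i=3$ forces the walks to be equal. Let the
first walk start at $(x,y,d)$. The sources are $x$, $y$ and one point
of the third lineage. So the whole first lineage is common, including
$(x\circ y)\circ(x\circ d)$. Neither this point nor $x\circ d$ can be a
source, so $d$ is common and is the third source. Every point of a walk
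is in its final triple or is an ancestor of a point there. It follows
that all blocks of the first walk are common, so the walks use the same
blocks. But a walk is determined by its blocks and its final triple. If
it has length at least $2$, then $z'$ in the last step is the only
entry of the final triple that lies in just one used block, while for
length $1$ it is the first entry. That block gives $p$ and $q$, and the
other used blocks through $p$ and $q$ meet in $z$. This recovers the
last step, and we repeat.

For (d), the points $x$ and $y$ of the root are sources. There is a
common point outside the root block, and the earliest such point in the
first walk is a third source. Otherwise both of its parents would lie
in the root block, and so would the point itself. Hence $i\ge3$.
\end{proof}

We also need a weak discrepancy property.

\begin{lemma}\label{l:disc}
With probability at least $1-e^{-M}$, for all
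$A_1,A_2,A_3\subseteq[n]$ of size at least $\beta/2$, there are more
than $3M$ blocks of the form $a_1a_2a_3$ with each $a_i\in A_i$.
\end{lemma}

\begin{proof}
There are $\exp(O(M\log n))$ ways to choose the $A_i$ and a set of at
most $3M$ triples. For each choice, $\Omega(n^3/\lambda^3)$ triples of
the given form lie outside that set. By \lref{l:entropy}(ii), with
$b=1$ and every $D$ empty, the probability that $S$ avoids them all is
$\exp(-\Omega(n^2/\lambda^3))$. Now take a union bound.
\end{proof}

It remains to show that enough walks are closed. If they were not, then
a small amount of information would certify that $S$ avoids a large set
of triples. This use of short certificates is in the spirit of Kleitman
and Winston \cite{KW82}.

\begin{thrm}\label{t:flex}
With probability at least $1-\exp(-n^2/\lambda^7)$, the system $S$ is
$(M,L)$-flexible.
\end{thrm}

\begin{proof}
We may assume that $S$ satisfies the conclusions of
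Lemmas~\ref{l:walks} and~\ref{l:disc}. It suffices to consider sets $F$
with $F_0\subseteq F\subseteq S$ and $|F|\le2M$. Call a walk
\emph{good} if it uses no block of $F$.

We first show that most attempts are good walks. There are $O(Mn)$
ordered triples from which a step can use a block of $F$, since $z,p,q$
determine $u$ and $v$. For $j\ge2$, \lref{l:walks}(b) and the
Cauchy--Schwarz inequality show that the number of good walks of length
$j-1$ that end at such a triple is
\[
\lesssim(Mn\cdot n^3W_{j-1}^2)^{1/2}=n^3W_{j-1}\lambda^{-5/2}.
\]
Combining this with \lref{l:walks}(a) and summing over the steps, we
see that a proportion $1-o(1)$ of the attempts of length $k$ are good
walks. From here on, all walks have length $k$. By Markov's inequality
and \lref{l:walks}(c,d), all but $o(n^2)$ roots have the following
three properties, and we call these roots \emph{ordinary}.
\begin{itemize}
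\item[(O1)] There are at least $nW/2$ good walks with this root.
\item[(O2)] The number of pairs of them with the same final triple is
$\lesssim W^2$.
\item[(O3)] The number of pairs of them that both use some block other
than the root block is $\lesssim nW^2$.
\end{itemize}

For each root $e$, consider the routes in $S\setminus F$ given by
closed walks with root $e$. Choose a maximal family of them, any two of
which share only the root block. Call $e$ \emph{free} if this family
has at least $\beta$ members. Let $B$ be the set of ordinary roots that
are not free. We claim that, apart from an event of probability at most
$\exp(-n^2/\lambda)$, we have $|B|<n^2/\log n$ for every $F$.

Suppose that $|B|\ge n^2/\log n$. For $e\in B$, let $Y_e$ be the union
of the chosen routes with the root block removed, so that
$|Y_e|\le3k\beta$. By (O3) and Cauchy--Schwarz, the number of good
walks with root $e$ that use a block of $Y_e$ is
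$\lesssim(\beta nW^2)^{1/2}$, and so is $o(nW)$. By (O1), at least
$nW/4$ of them use no block of $Y_e$.

Let $B_0$ be a uniformly random $n$-subset of $B$, and count the pairs
of good walks that have roots in $B_0$ and the same final triple. By
(O2), the number with equal roots is $\lesssim nW^2$. By
\lref{l:walks}(b), the expected number with different roots is
$\lesssim(n/|B|)^2n^3W^2\lesssim nW^2$. Fix $B_0$ for which the total
is $\lesssim nW^2$. At least $n^2W/4$ good walks have some root
$e\in B_0$ and use no block of $Y_e$. By Cauchy--Schwarz, they have
$\gtrsim(n^2W)^2/(nW^2)=n^3$ different final triples.

Now define $\C$ in terms of $F$, $B_0$ and $(Y_e)_{e\in B_0}$ alone. It
consists of the pairs $(t,D)$ for which, in some system, a walk with
root $e\in B_0$ uses exactly the blocks $D$ and ends at an ordering of
$t$, with $D\cup\{t\}$ disjoint from $F\cup Y_e$. The sets $F$ and
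$Y_e$ for $e\in B_0$ contain $O(n^2)$ triples in all, so
$|\C(S)|\gtrsim n^3$. On the other hand, $\C(S)\cap S=\emptyset$, since
our families of routes were maximal. For fixed $\C$,
\lref{l:entropy}(ii) shows that these two statements hold together with
probability at most $\exp(-n^2/(\log n)^{O(1)})$, where the exponent
does not depend on $C_0$. The logarithm of the number of choices for
$F$, $B_0$ and $(Y_e)_{e\in B_0}$ is
$\lesssim M+n\beta\lesssim n^2/\lambda$. For large $C_0$, the claim
follows by a union bound.

We may therefore assume that all but $o(n^2)$ roots are free. Then all
but $o(n^3)$ triples $t=x_1x_2x_3$ are not blocks and have three free
pairs. We show that every such $t$ is accessible avoiding $F$. Let $Y$
be as in the definition, and take $\beta$ of the chosen routes for each
pair. A route to $xyd$ contains the block on $xd$, so the routes for
one pair have different points $d$. Discard a route if it has $d\in t$,
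if it meets $Y$, or if it contains the root block of another pair of
$t$. Only $O(L)$ routes are discarded. Let $A_i$ be the set of points
$d$ of the remaining routes for the pair $t\setminus\{x_i\}$.

By \lref{l:disc} there are more than $3M$ blocks $a_1a_2a_3$ with each
$a_i\in A_i$. At most $2M+O(\beta L)$ of them lie in $F$, in $Y$ or in
one of the routes. A route for one pair meets at most $3k$ routes for
another, and two points determine a block. So for all but $O(\beta L)$
of the blocks $a_1a_2a_3$, the three corresponding routes are disjoint.
As $\beta L=o(M)$, some block survives all these exclusions. By
\eqref{e:P2}, it combines with its three routes to give a route to $t$
in $S\setminus(F\cup Y)$, of size $3(3k+1)+1=L$.
\end{proof}

\tref{t:main} now follows. Take the family of $(M,L)$-flexible systems,
which has the required size by \tref{t:flex}. The partial system $\K$
has maximum degree at most $\delta n$, and
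$32L|\K|=O(n^{2-\kappa/3}\log n)\le M$. By \lref{l:insert} with
$Q=\emptyset$, each system in the family can be turned into one
containing $\K$ by at most $n^2$ Pasch switches. By \tref{t:K}, any two
of the resulting systems are linked by $n^{O(1)}$ more.

\section{Concluding comments}

We have shown that the giant component seen in \cite{EG24,GGM99}
persists for all large orders, and that it does so for labelled
systems. \tref{t:null} explains the contrast with Latin squares. Its
proof reflects a single triangle, which is not possible when the three
points of a block must remain a row, a column and a symbol.

Our theorem does not answer Cameron's question in full, since it says
nothing about the exceptional systems. To show that his chain is
connected for large $n$, it would now be enough to move an arbitrary
state to a system that contains $\K$. Similarly, we have bounded
distances between typical systems but not the mixing time of any chain.
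The exponent in our bound depends on the constants in \tref{t:keevash}
and is enormous.

It seems likely that the proportion of systems outside the giant
component is $\exp(-\Theta(n^2))$. Our method cannot show this, because
its routes have logarithmic size and so powers of $\log n$ are lost in
\lref{l:entropy} and \lref{l:delete}.

\end{document}
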